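# A Shift Test for Independence of Time Series Without Stationarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the independence of two time series can be tested from one pair of paths, without assuming stationarity, mixing or moments. A process is said to have a *clock* if, with positive probability, the current date can be read off its future. Over all time-invariant transformations of two given processes, a consistent test exists if and only if at least one of them has no clock. We compute the exact minimax probability of a false rejection, and show that a single test, based on the distance covariance and on time shifts, attains it for every pair of laws. Stochastic trends produce no clock under general conditions, whereas linear trends with stationary noise and explosive roots do. For transformations of autoregressions with arbitrary unit roots, we obtain finite-sample bounds of optimal order.

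## 1 Introduction

Let $X=(X_t)_{t\ge1}$ and $Y=(Y_t)_{t\ge1}$ be stochastic processes, of which we observe the first $n$ terms. We want to decide whether they are independent. A natural tool is the distance covariance of Székely et al. (2007),

$$\operatorname{dcov}(U,U')=\iint|\varphi_{U,U'}(s,t)-\varphi_U(s)\varphi_{U'}(t)|^2\,w(s,t)\,ds\,dt,$$

which compares joint and marginal characteristic functions, and vanishes exactly when the random vectors $U$ and $U'$ are independent. We take $w$ to be the standard Gaussian density.

The difficulty lies in calibration. Betken, Dehling and Kroll (2021), whose work is our starting point, calibrate the distance covariance by a block bootstrap. They assume stationarity, absolute regularity at a polynomial rate, moment and density conditions, and a fixed maximal lag. Chwialkowski and Gretton (2014) instead shift one series against the other. Harris (2020) and Yuan and Shou (2024) show that shift tests have finite-sample level as soon as one series is stationary; see also Liang et al. (2025). Yao and Zhou (2026) build a consistent shift test for jointly stationary ergodic pairs without common eigenvalues. Without some such restriction, consistency is impossible (Ryabko, 2017; Yao, 2026).

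All of these guarantees rest on stationarity. Yet the classical form of the problem, the nonsense correlation of Yule (1926), concerns nonstationary series. Granger and Newbold (1974) and Phillips (1986) analysed it for regressions between random walks. Zhu and Xie (2026) show that it also affects the distance correlation, and note that calibration under a nonstationary null is a separate problem. Existing nonstationary tests use weak-dependence conditions (Wieck-Sosa et al., 2025; Zhang, 2026) or particular Gaussian and Lévy models (Ernst et al., 2025; Boguslavskaya, 2026). Some restriction is unavoidable, since any two deterministic sequences are independent. The question is which restriction is the right one.

This paper answers that question for models that are closed under time-invariant transformations. The only obstruction is that *both* series carry a clock. If one of them does not, a single test works. It needs to know neither the laws, nor the transformations, nor which series lacks the clock. If both carry a clock, no test works, and we determine exactly how often the best one must err. In particular, a unit root is not in itself an obstacle to testing independence, even after an unknown nonlinear transformation.

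Several ideas come from elsewhere. Comparing shifted alignments is the principle of the shift tests cited above. The level sets of a clock are wandering sets, so having no clock is a form of the recurrence property in Hopf's decomposition (Aaronson, 1997; Shelah and Weiss, 1982). Our control of distant lags is modelled on Hannan (1974).

Section 2 defines the test and Section 3 states the results. Section 4 gives examples, Section 5 sketches the arguments, and Appendix A contains the proofs.

## 2 Test Statistic and Shift Technique

For a path $x=(x_1,x_2,\dots)$, write $Tx=(x_2,x_3,\dots)$. To keep the notation light, the test is applied to real-valued series.

Fix a list of features $\phi_1,\phi_2,\dots$, where $\phi_r$ is a Borel function of $(x_1,\dots,x_r)$ with values in a Euclidean space. The list must contain every block $(x_1,\dots,x_s)$. It may contain other features as well, such as $\mathbf 1\{x_2>x_1\}$. Put

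$$f_r(x)=2^{-r/2}\exp(\mathrm i\langle\,\cdot\,,\phi_r(x)\rangle),$$

regarded as an element of $L^2$ of the standard Gaussian measure. Then $f=(f_r)_{r\ge1}$ takes values in a separable Hilbert space, and $\|f\|=1$. With $\Delta f=f\circ T-f$ and a window length $m$, define

$$D_{j,k}=\frac1m\sum_{t=0}^{m-1}\Delta f(T^{j+t}X)\otimes\Delta f(T^{k+t}Y),\qquad j,k\ge0. \tag{1}$$

Thus $\|D_{j,k}\|^2$ is an empirical distance covariance in which centring has been replaced by differencing.

Let $V_{j,k}$ be the norm of (1) after discarding the components with $r>\sqrt m$ and the terms with $t\ge m-\sqrt m$. It depends only on $X_{j+1},\dots,X_{j+m}$ and $Y_{k+1},\dots,Y_{k+m}$, and can be computed from Gaussian kernel matrices. Moreover,

$$V_{j,k}=\|D_{j,k}\|+o(1)\quad\text{as } m\to\infty, \tag{2}$$

uniformly in $j$, $k$ and the data.

> **Algorithm 1 (Shift test).**
>
> *Input:* $n$ observations of $X$ and $Y$, and integers $3\le N\le n/4$ and $0\le L\le N/3$.
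>
> 1. Set $m=n-3N$.
> 2. Compute $V_{k+i,k}$ for $N\le k\le2N$ and $|i|\le N$.
> 3. Reject independence if, for **every** $k\in\{N,\dots,2N\}$,
> $$\max_{|i|\le L}V_{k+i,k}>\max_{L<|i|\le N}V_{k+i,k}.$$

The test rejects when the dependence peaks at a lag of at most $L$, wherever the window is placed. In asymptotic statements we always assume $N\to\infty$. All our bounds on false rejections remain true if $V_{j,k}$ is any other fixed Borel function of the two windows.

## 3 Main Theoretical Results

### 3.1 Summary

Theorem 1 gives the minimax probability of a false rejection for arbitrary independent processes. Corollary 1 deduces the necessary and sufficient condition for testability. Theorem 2 establishes power against stationary and nonstationary alternatives. Theorems 3 and 4 give finite-sample bounds and show that their order is optimal. Theorem 5 decides which of the common time series models have a clock.

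### 3.2 Technical Preliminaries

The underlying processes may take values in any Polish spaces. A *transform* of $X$ is a series

$$X^F_t=F(X_t,X_{t+1},\dots),$$

where $F$ is a real Borel function. Nonlinear rescalings, differences and filters are examples.

Let $\dagger$ stand for "undefined", with $\dagger+k=\dagger$ and $|\dagger|=\infty$. A *clock* is a Borel map $\tau$ from paths to $\mathbb Z\cup\{\dagger\}$ such that $\tau(Tx)=\tau(x)+1$ for all $x$. We set

$$\kappa(X)=\sup_\tau\mathbb P(\tau(X)\ne\dagger),$$

and say that $X$ *has no clock* if $\kappa(X)=0$.

A *relative clock* is a Borel map $g$ from pairs of paths to $\mathbb Z\cup\{\dagger\}$ such that $g(T^sx,T^ty)=g(x,y)+s-t$ for all $x,y$ and $s,t\ge0$. It tells us by how much one path has been shifted against the other. We set

$$c_L(X,Y)=\sup_g\mathbb P(|g(X,Y)|\le L).$$

With $d_{TV}$ denoting the largest difference between probabilities of events, put

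$$\delta_s(X)=d_{TV}\big(\mathcal L(T^sX),\mathcal L(T^{s+1}X)\big).$$

The simplest alternatives are the *white pairs* $W(\rho,\ell)$, where $0<\rho<1$ and $\ell\in\mathbb Z$. Under $W(\rho,\ell)$, the vectors $(X_t,Y_{t+\ell})$, $t\in\mathbb Z$, are i.i.d. standard bivariate normal with correlation $\rho$.

A test is a function $\psi_n$ of the first $n$ observations with values in $[0,1]$. We write $\psi_n^*$ for the test of Algorithm 1. Strong mixing is never assumed with a rate. We only use that it makes the past and future tail $\sigma$-fields trivial (Bradley, 2007).

### 3.3 Results on the Test for Independence

**Theorem 1.** *Let $X$ and $Y$ be arbitrary independent processes, and fix $L\ge0$.*

*(i) The shift test has power tending to one against every $W(\rho,\ell)$ with $|\ell|\le L$, and*

$$\limsup_{n\to\infty}\ \sup_{F,G}\ \mathbb E\,\psi_n^*(X^F,Y^G)\le c_L(X,Y).$$

*(ii) Every sequence of tests with power tending to one against these white pairs satisfies*

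$$\sup_{F,G}\ \limsup_{n\to\infty}\ \mathbb E\,\psi_n(X^F,Y^G)\ge c_L(X,Y).$$

*(iii) We have $c_L(X,Y)\uparrow\kappa(X)\kappa(Y)$ as $L\to\infty$. If this product is positive, then $c_0(X,Y)>0$.*

The tests in (ii) may depend on the laws of $X$ and $Y$. The shift test does not, and it attains the bound for all laws at once.

**Corollary 1.** *For independent processes $X$ and $Y$, the following are equivalent.*

*(a) Some sequence of tests is consistent against every $W(\rho,0)$, and its rejection probability tends to zero for every pair of transforms of $X$ and $Y$.*

*(b) At least one of $X$ and $Y$ has no clock.*

*(c) For some sequence $L=L_n\to\infty$, the rejection probability of the shift test tends to zero uniformly over all transforms of $X$ and $Y$.*

The sequence in (c) may depend on the laws. Theorem 3 gives explicit choices.

For power we use the following condition, which does not require stationarity.

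**Assumption 1.** The process $(X_t,Y_t)$ is adapted to a filtration $(\mathcal F_t)$ such that, for each $r$ and for $Z\in\{X,Y\}$,

$$\lim_{J\to\infty}\limsup_{n\to\infty}\frac1n\sum_{t=J}^n\mathbb E\big\|\mathbb E[\Delta f_r(T^tZ)\mid\mathcal F_{t-J}]\big\|=0.$$

We call the dependence *persistent* if there is a fixed lag $i$ with

$$\lim_{\varepsilon\downarrow0}\limsup_{n\to\infty}\mathbb P\Big(\min_{N\le k\le2N}\|D_{k+i,k}\|\le\varepsilon\Big)=0.$$

**Theorem 2.** *The rejection probability of the shift test tends to one in each of the following cases.*

*(i) Assumption 1 holds, the dependence is persistent, and $L\to\infty$.*

*(ii) The pair $(X,Y)$ is jointly stationary, strongly mixing and dependent, and $L\to\infty$. A fixed $L$ suffices if $[-L,L]$ contains all maximisers of $\|D(i)\|$, where $D(i)=\mathbb E[\Delta f(T^iX)\otimes\Delta f(Y)]$ for the two-sided extension.*

*(iii) The pair has law $W(\rho,\ell)$ with $\rho$ fixed. Here the convergence is uniform in $|\ell|\le L$, for any sequence $L\le N/3$.*

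### 3.4 Finite-Sample Bounds

**Theorem 3.** *Let $X$ and $Y$ be independent, and put $R=\lfloor N/3\rfloor$. Then*

$$\sup_{F,G}\mathbb E\,\psi_n^*(X^F,Y^G)\le(2L+1)\Big(\min\{\delta_R(X),\delta_R(Y)\}+\frac4N\Big).$$

Although the test compares up to $N$ shifts in each direction, only the effect of a single shift enters the bound.

We apply this to autoregressions. Let $p(z)=1+p_1z+\dots+p_dz^d$ be real, with $d\ge1$, and let

$$X_t+p_1X_{t-1}+\dots+p_dX_{t-d}=\eta_t+\epsilon_t,\qquad t\ge1. \tag{3}$$

Here $\eta$ is any stationary process. The $\epsilon_t$ are i.i.d. with finite Fisher information $I$, and are independent of $(\eta,X_{1-d},\dots,X_0)$. We assume that $K=\sum_{t=1-d}^1\mathbb E|X_t|$ is finite.

The model is *non-explosive* if $p$ has no zero in the open unit disc. This allows multiple, seasonal and near unit roots. The process $\eta$ may contribute a drift or long memory.

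**Theorem 4.** *(i) Let $X$ follow a non-explosive model (3), let $Y$ be any process independent of $X$, and take $N=\lfloor n/4\rfloor$. Then*

$$\sup_{F,G}\mathbb E\,\psi_n^*(X^F,Y^G)\le C_d\,(1+K\sqrt I)\,\frac{L+1}{\sqrt n},$$

*where $C_d$ depends only on $d$. If $\eta$ and the initial values vanish and the $\epsilon_t$ are centred Gaussian, the bound improves to $C_d(L+1)/n$.*

*(ii) Both orders are optimal. Let $n\ge17$, and let $\psi_n$ have power at least $1/2$ against $W(\rho,\ell)$ for some $\rho$ and all $|\ell|\le L$. If $X$ and $Y$ are independent Gaussian random walks started at zero, with drift and variance one, then*

$$\sup_{F,G}\mathbb E\,\psi_n(X^F,Y^G)\ge c\min\{1,(L+1)/\sqrt n\},$$

*with an absolute constant $c>0$. For two independent Gaussian white noises, the same holds with $n$ in place of $\sqrt n$.*

Together with Theorem 2(iii), this identifies the range of lags that can be tested with both error probabilities tending to zero. It is $L=o(n)$ for Gaussian models without drift, whatever their unit roots, and $L=o(\sqrt n)$ when drift is allowed.

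### 3.5 The Condition of Having No Clock

**Theorem 5.** *(i) We have $\kappa(X^F)\le\kappa(X)$. If $\eta$ is stationary and independent of $X$, the joint process $(X_t,\eta_t)$ has the same value of $\kappa$ as $X$.*

*(ii) If $\delta_s(X)\to0$, then $X$ has no clock. This covers all stationary processes, and all aperiodic Harris recurrent Markov chains, positive or null, with any initial law.*

*(iii) In model (3), $\kappa(X)=0$ if the model is non-explosive, and $\kappa(X)=1$ otherwise.*

*(iv) Let $X$ be real-valued with stationary, ergodic and integrable increments $u_t=X_{t+1}-X_t$. Suppose that the conditional law of $X_1$ given $(u_t)_{t\ge1}$ is absolutely continuous.*

- *If $\mathbb Eu_1=0$, then $X$ has no clock.*
- *If $(u_t)$ is strongly mixing, then $X$ has a clock if and only if*
$$X_t=C+\beta t+\xi_t \tag{4}$$
*for a random variable $C$, a constant $\beta\ne0$ and a stationary process $\xi$. In that case $\kappa(X)=1$.*

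So the distinction between difference-stationary and trend-stationary series (Nelson and Plosser, 1982) decides whether independence is testable. The mean-zero statement is a relative of Atkinson's (1976) recurrence theorem. Berbee and den Hollander (1989) study related tail $\sigma$-fields.

## 4 Examples

Suppose that $(X_t,Y_t)$ is a function of the state $S_t$ of a Markov chain whose kernel $P$ satisfies

$$\sup_z d_{TV}\big(P^J(z,\cdot),P^{J+1}(z,\cdot)\big)\to0\quad\text{as } J\to\infty.$$

The Markov property then gives Assumption 1. Non-degenerate Gaussian random walks with any drift have this property, and so do lazy random walks on $\mathbb Z$.

**Model 1.** Let $X$ and $Y$ be unknown strictly increasing functions of the coordinates of a non-degenerate bivariate Gaussian random walk. Include $\mathbf 1\{x_2>x_1\}$ among the features. If the two coordinates of a step are correlated, the corresponding component of $D_{k,k}$ is an average of a stationary, finitely dependent sequence with non-zero mean. Hence Theorem 2(i) applies. If they are uncorrelated, Theorem 4(i) applies.

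**Model 2.** Let $S$ be a lazy simple random walk, and let $\chi:\mathbb Z\to\{0,1\}$ be any colouring whose constant runs have bounded length. Put $X_t=\chi(S_t)$. Let $Y_t$ be $X_t$ flipped independently with probability $\theta<1/2$.

The component of $D_{k,k}$ belonging to the feature $x_1$ is a fixed non-zero vector times the window average of $(X_{t+1}-X_t)(Y_{t+1}-Y_t)$. By Hoeffding's inequality, this average is close to $1-2\theta$ times the frequency of colour changes, uniformly in $k$. From every site, a change occurs within a bounded time with probability bounded below. So the dependence is persistent and Theorem 2(i) applies, however irregular $\chi$ is.

**Model 3.** Let $X_t=t+\xi_t$ and $Y_t=t+\xi_t'$, with independent Gaussian white noises $\xi$ and $\xi'$. The clocks constructed in Appendix A.5 are almost surely constant, so $c_0=1$. Every consistent test rejects some pair of transforms with probability arbitrarily close to one. If the noises are replaced by their partial sums, the obstruction disappears.

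The transforms in our lower bounds depend on the future and are irregular. These bounds therefore do not rule out tests in narrower models, for instance one in which a trend of known form can be removed. Conversely, for stationary pairs Theorem 2(ii) assumes more than Yao and Zhou (2026), who also treat non-mixing alternatives.

## 5 Outline of Proofs

A rejection produces a local peak of the lag profile. Peaks are far apart, and they move when one series is shifted. Averaging peak indicators over the position of the window therefore gives an approximate, randomised relative clock. A telescoping sum yields Theorem 3. Passing to a limit and removing the randomisation yields Theorem 1(i).

Conversely, two independent series with clocks can each use their own clock to read a common table of numbers. If the table is a typical sample of Gaussian noise, the result looks like a dependent white pair. This gives both lower bounds.

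Theorem 2 rests on a martingale bound that is uniform over distant lags. For autoregressions, we show that an initial condition can be cancelled by a small change of the innovations. For processes with stationary increments, a clock has level sets of finite Lebesgue measure, and their medians produce the representation (4).

## Appendix A Proofs and Auxiliary Results

### A.1 Peak Averages and the Proof of Theorem 3

Fix $n$, $F$ and $G$, and regard $V_{j,k}$ as a function of the underlying paths $(x,y)$. It is defined for all $j,k\ge0$, and

$$V_{j,k}(T^sx,T^ty)=V_{j+s,k+t}(x,y).$$

With $R=\lfloor N/3\rfloor$, define for $j\ge R$ the peak indicator

$$U_{j,k}=\mathbf 1\{V_{j,k}>V_{j-h,k}\text{ and }V_{j,k}\ge V_{j+h,k}\text{ for }1\le h\le R\}.$$

For $i\ge R-N$ put

$$w_n^i=\frac1{N+1}\sum_{k=N}^{2N}U_{k+i,k},$$

and put $w_n^i=0$ for all other $i$.

**Lemma 1.** *For all paths, the following hold.*

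*(a) $\psi_n^*\le\sum_{|i|\le L}w_n^i$.*

*(b) The sum of $w_n^i$ over any $R+1$ consecutive values of $i$ is at most one.*

*(c) If $i$ and $i+s-t$ are at least $R-N$, then $|w_n^i(T^sx,T^ty)-w_n^{i+s-t}(x,y)|\le t/(N+1)$.*

*Proof.* Suppose the test rejects. For each $k$, the smallest maximiser $i$ of $V_{k+i,k}$ over $|i|\le N$ lies in $[-L,L]$. Since $L+R\le N$, it satisfies $U_{k+i,k}=1$. This proves (a).

If $j<j'\le j+R$ were both peaks for the same $k$, we would have $V_{j,k}\ge V_{j',k}>V_{j,k}$. This proves (b).

Finally,

$$w_n^i(T^sx,T^ty)=\frac1{N+1}\sum_{k=N+t}^{2N+t}U_{k+i+s-t,k}(x,y),$$

which gives (c). ∎

*Proof of Theorem 3.* Fix $|i|\le L$ and $1\le h\le R$, and set

$$S=\sum_{l=0}^{h-1}w_n^{i+l},\qquad S'=\sum_{l=1}^{h}w_n^{i+l}.$$

Both take values in $[0,1]$. Since $N-L-R\ge R$, both are functions of $(T^Rx,T^Ry)$. Also $S-S'=w_n^i-w_n^{i+h}$.

We have $S(Tx,y)=S'(x,y)$. By independence,

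$$\mathbb ES-\mathbb ES'\le\delta_R(X).$$

Shifting $y$ instead gives

$$S'(x,Ty)=\frac1{N+1}\sum_{k=N+1}^{2N+1}\sum_{l=0}^{h-1}U_{k+i+l,k}(x,y)\ge S(x,y)-\frac1{N+1},$$

because each inner sum is zero or one. Therefore

$$\mathbb ES-\mathbb ES'\le\delta_R(Y)+\frac1{N+1}.$$

Write $\delta=\min\{\delta_R(X),\delta_R(Y)\}$. We have shown that $\mathbb Ew_n^i\le\mathbb Ew_n^{i+h}+\delta+1/(N+1)$ for $0\le h\le R$. Averaging over $h$ and using Lemma 1(b) gives

$$\mathbb Ew_n^i\le\frac1{R+1}+\delta+\frac1{N+1}\le\delta+\frac4N.$$

Now apply Lemma 1(a). ∎

### A.2 Proof of Theorem 1 and Corollary 1

We work on the product of the two path spaces.

*Proof of Theorem 1(i).* The statement on power is contained in Theorem 2(iii).

**Step 1: a randomised relative clock.** Choose transforms $F_n,G_n$ and a subsequence along which the rejection probability tends to the upper limit in question. Call this limit $a$.

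The vectors $(2^{-|i|}w_n^i)_{i\in\mathbb Z}$ are bounded in $L^2(\mathbb P;\ell^2)$, so a further subsequence converges weakly. By Mazur's lemma, there are convex combinations $\tilde w_q$ of its terms of index at least $q$ that converge in norm. Passing to a subsequence, they converge almost surely.

Define $w^i=\liminf_q\tilde w_q^i$ at *every* pair of paths. The error in Lemma 1(c) tends to zero uniformly in the paths. Hence, everywhere,

$$w^i\ge0,\qquad\sum_{i\in\mathbb Z}w^i\le1,\qquad w^i(T^sx,T^ty)=w^{i+s-t}(x,y). \tag{5}$$

Lemma 1(a) and bounded convergence give $a\le\mathbb E\sum_{|i|\le L}w^i$.

**Step 2: removing the randomisation.** Where some $w^i$ is positive, let $-g_0$ be the smallest maximiser of $i\mapsto w^i$. Elsewhere put $g_0=\dagger$. By (5), $g_0$ is a relative clock.

Let $\mathcal J$ be the $\sigma$-field of Borel sets that are invariant under each of the two shifts. Put $\pi_j=w^{j-g_0}$, with $\pi_j=0$ where $g_0=\dagger$. By (5), the $\pi_j$ are $\mathcal J$-measurable and $\sum_j\pi_j\le1$.

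Let $q_j=\mathbb P(|g_0-j|\le L\mid\mathcal J)$. Since $\sum_jq_j\le2L+1$ almost surely, there is a $\mathcal J$-measurable maximiser $j^*$ of $j\mapsto q_j$. Then

$$a\le\mathbb E\sum_j\pi_j\mathbf 1\{|g_0-j|\le L\}=\mathbb E\sum_j\pi_jq_j\le\mathbb Eq_{j^*}=\mathbb P(|g_0-j^*|\le L).$$

As $g_0-j^*$ is again a relative clock, $a\le c_L(X,Y)$. ∎

*Proof of Theorem 1(iii).* The set on which a clock is defined is shift-invariant. Countably many clocks can therefore be merged by using the first one that is defined. So there are clocks $\tau$ and $\sigma$ attaining $\kappa(X)$ and $\kappa(Y)$. Any other clock is almost surely undefined where these are undefined.

If $g$ is a relative clock, then $g(\cdot,y)$ and $-g(x,\cdot)$ are clocks for all $x$ and $y$. By Fubini's theorem,

$$\{g\ne\dagger\}\subseteq\{\tau(X)\ne\dagger,\ \sigma(Y)\ne\dagger\}\quad\text{almost surely}. \tag{6}$$

Thus $c_L\le\kappa(X)\kappa(Y)$. The relative clocks $\tau(x)-\sigma(y)-j$, for $j\in\mathbb Z$, give the remaining assertions. ∎

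*Proof of Theorem 1(ii).* Fix $\varepsilon>0$ and a relative clock $g$ with $\mathbb P(|g|\le L)>c_L-\varepsilon$. Let $\tau$ and $\sigma$ be as above.

**Step 1: splitting the relative clock.** Put $h=g-\tau(x)+\sigma(y)$ where all three terms are defined, and $h=0$ elsewhere. Then $h$ is invariant under each shift separately.

Let $\mathcal I$ and $\mathcal I'$ be the invariant $\sigma$-fields of the two path spaces. By independence, $L^2(\mathbb P)$ is the tensor product of the marginal $L^2$ spaces. Each indicator $\mathbf 1\{h=j\}$ is fixed by both projections $\mathbb E[\,\cdot\mid\mathcal I]\otimes\mathrm{id}$ and $\mathrm{id}\otimes\mathbb E[\,\cdot\mid\mathcal I']$. Hence $h$ is almost surely equal to an $\mathcal I\otimes\mathcal I'$-measurable function.

Approximating by rectangles, we find $M\ge2$, invariant Borel maps $a(x),b(y)\in\{1,\dots,M\}$ and integers $h_{u,v}$ such that $\mathbb P(h\ne h_{a,b})<\varepsilon$. By (6), the event

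$$E=\{|g|\le L,\ \tau\ne\dagger,\ \sigma\ne\dagger,\ h=h_{a,b}\}$$

has probability at least $c_L-2\varepsilon$.

**Step 2: a common table.** Let $\xi=(\xi_t^{u,v})$, for $t\in\mathbb Z$ and $1\le u,v\le M$, be i.i.d. standard normal and independent of $(X,Y)$. Define

$$F_\xi(x)=\frac1{\sqrt M}\sum_{v=1}^M\xi^{a(x),v}_{\tau(x)},\qquad G_\xi(y)=\frac1{\sqrt M}\sum_{u=1}^M\xi^{u,b(y)}_{\sigma(y)-h_{u,b(y)}},$$

with value zero where the respective clock is undefined.

Fix $(x,y)\in E$ and let $\xi$ be random. Both transformed series are then standard Gaussian white noises. They share only the entries $\xi^{a,b}$. Term $t$ of the first series and term $s$ of the second use the same entry exactly when

$$s-t=\tau-\sigma+h_{a,b}=g.$$

So the pair has law $W(1/M,g(x,y))$, and the probability of rejection tends to one. Integrating over $(x,y)$ gives

$$\liminf_n\mathbb E\,\psi_n(X^{F_\xi},Y^{G_\xi})\ge c_L-2\varepsilon.$$

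By the reverse Fatou lemma, some fixed value of $\xi$ gives an upper limit of at least $c_L-3\varepsilon$. For fixed $\xi$, the two series are transforms of $X$ and $Y$. Let $\varepsilon\downarrow0$. ∎

*Proof of Corollary 1.* Theorem 1(ii) and (iii) show that (a) implies (b). Under (b), we have $c_L=0$ for every $L$, so Theorem 1(i) and a diagonal choice of $L_n$ give (c). Finally, (c) and Theorem 2(iii) give (a). ∎

### A.3 Proof of Theorem 2

We use the inequality of Pinelis (1994, Theorem 3.5). A sum of $m$ Hilbert-valued martingale differences, each of norm at most $c$, has norm at least $z$ with probability at most $2\exp(-z^2/(2mc^2))$. Recall that $n/4\le m\le n$.

**Lemma 2.** *Under Assumption 1, for every $\varepsilon>0$,*

$$\lim_{H\to\infty}\limsup_{n\to\infty}\mathbb P\Big(\max_{0\le j,k\le n,\ |j-k|>H}\|D_{j,k}\|>\varepsilon\Big)=0.$$

*Proof.* Keeping only the first $r$ components of $f$ changes each $D_{j,k}$ by at most $8\cdot2^{-r/2}$. We may therefore assume that $f$ has $r$ components. Then $A_t=\Delta f(T^tX)$ and $B_t=\Delta f(T^tY)$ are $\mathcal F_{t+r+1}$-measurable and have norm at most two.

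Fix $J$. By symmetry, it suffices to consider $j-k>J+r$. With $\Pi_s=\mathbb E[\,\cdot\mid\mathcal F_s]-\mathbb E[\,\cdot\mid\mathcal F_{s-1}]$, write

$$A_{j+t}=\mathbb E[A_{j+t}\mid\mathcal F_{j+t-J}]+\sum_{h=1-J}^{r+1}\Pi_{j+t+h}A_{j+t}.$$

The variable $B_{k+t}$ is $\mathcal F_{j+t-J}$-measurable. For each $h$, the terms $(\Pi_{j+t+h}A_{j+t})\otimes B_{k+t}$ are therefore martingale differences in $t$, of norm at most eight. By Pinelis' inequality and a union bound over $O(n^2)$ pairs, their averages tend to zero in probability, uniformly in $j$ and $k$.

The remaining part of $D_{j,k}$ has norm at most

$$\frac8n\sum_{t=J}^{2n}\big\|\mathbb E[A_t\mid\mathcal F_{t-J}]\big\|.$$

This does not depend on $j$ or $k$. By Assumption 1, its mean tends to zero as $n\to\infty$ and then $J\to\infty$. Markov's inequality completes the proof. ∎

*Proof of Theorem 2.* (i) Fix $\gamma>0$. Choose $\varepsilon$ so that, for large $n$, we have $\min_k\|D_{k+i,k}\|>2\varepsilon$ with probability at least $1-\gamma$. By Lemma 2, there is $H$ such that, for large $n$, all lags beyond $H$ have norm at most $\varepsilon$ with probability at least $1-\gamma$. Eventually $L\ge\max\{H,|i|\}$. By (2), the test then rejects on the intersection of these two events.

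(ii) Use the natural filtration of the two-sided extension. Its past tail is trivial, so Assumption 1 follows from reverse martingale convergence. For the same reason,

$$C(i)=\mathbb E[f(T^iX)\otimes f(Y)]-\mathbb Ef(X)\otimes\mathbb Ef(Y)$$

tends to zero as $|i|\to\infty$. Hence so does $D(i)=2C(i)-C(i+1)-C(i-1)$.

If $D$ vanished identically, $C$ would be affine and therefore zero. But

$$\|C(0)\|^2=\sum_{r,r'}2^{-r-r'}\operatorname{dcov}\big(\phi_r(X),\phi_{r'}(Y)\big),$$

so all blocks of $X$ and $Y$ would be independent. Thus $D\not\equiv0$.

Apply the Hilbert-valued ergodic theorem to each of the finitely many lags $|j-k|\le H$, and Lemma 2 to the others. Since $m\ge n/4$, this gives

$$\max_{0\le j,k\le n}\|D_{j,k}-D(j-k)\|\xrightarrow{\ \mathbb P\ }0. \tag{7}$$

Both claims follow from (2) and (7), because $D\not\equiv0$ and $D(i)\to0$.

(iii) First let $\ell=0$. Write

$$X=\sqrt\rho\,Z+\sqrt{1-\rho}\,Z_1,\qquad Y=\sqrt\rho\,Z+\sqrt{1-\rho}\,Z_2,$$

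with independent white noises $Z,Z_1,Z_2$. Let primes denote an independent copy of everything, and put

$$\Gamma_t=\mathbb E\big[\langle\Delta f(T^tX),\Delta f(T^tX')\rangle\mid Z,Z'\big].$$

This process is real and stationary. Given $Z$, the series $X$ and $Y$ are independent and have the same law. Hence $\|D(i)\|^2=\mathbb E\,\Gamma_i\Gamma_0\le\|D(0)\|^2$.

Equality for some $i\ne0$ would force $\Gamma_i=\Gamma_0$ almost surely. Then $\|D\|$ would be periodic, which contradicts (ii). Since $D(i)\to0$, we obtain

$$\sup_{i\ne0}\|D(i)\|<\|D(0)\|.$$

For general $|\ell|\le L$, the array $(D_{k+i,k})$ has the law of the array $(D_{k+i,k-\ell})$ under $W(\rho,0)$. So (7) places the peak at $i=-\ell$ for all $k$, with a probability tending to one uniformly in $\ell$. ∎

### A.4 Proof of Theorem 4

**Lemma 3.** *In a non-explosive model (3), $\delta_s(X)\le C_dK\sqrt{I/s}$ for all $s\ge2d$. In the Gaussian case of Theorem 4(i), $\delta_s(X)\le C_d/s$.*

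*Proof.* Identify sequences with formal power series, and write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the norms of their coefficients. With $u=\eta+\epsilon$, equation (3) reads

$$p(z)X(z)=u(z)+e(z),\qquad e(z)=-\sum_{t=1}^dz^t\sum_{j=t}^dp_jX_{t-j}.$$

All zeros $\zeta$ of $p$ satisfy $|\zeta|\ge1$. Hence $\|p\|_1\le2^d$ and $\|e\|_1\le2^d\sum_{t=1-d}^0|X_t|$.

Let $r=\lfloor s/d\rfloor-1$, so that $r\ge s/(3d)$. Define

$$q(z)=\prod_\zeta\Big(1-\frac1r\sum_{j=1}^r(z/\zeta)^j\Big),$$

where the product runs over the zeros of $p$ with multiplicity. The polynomial $q$ is real and divisible by $p$. Each factor has $\ell^1$ norm at most two, and is within $r^{-1/2}$ of $1$ in $\ell^2$. Telescoping gives $\|q-1\|_2\le2^d/\sqrt r$.

Put $c=e\,(q-1)$. Then

$$X=\frac{u-c}p+\frac{eq}p,\qquad\|c\|_2\le\frac{4^d}{\sqrt r}\sum_{t=1-d}^0|X_t|.$$

The term $eq/p$ is a polynomial of degree at most $s$. So after time $s$, the process $X$ coincides with the solution that has zero initial values and input $u-c$.

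Condition on $\eta$ and the initial values, so that $c$ is fixed. Differentiating the density of the innovations along the segment from $0$ to $c$, and applying the Cauchy–Schwarz inequality, gives

$$d_{TV}\big(\mathcal L(\epsilon-c),\mathcal L(\epsilon)\big)\le\tfrac12\sqrt I\,\|c\|_2.$$

Let $X^\circ=u/p$. It follows that

$$d_{TV}\big(\mathcal L(T^sX),\mathcal L(T^sX^\circ)\big)\le C_d\sqrt{I/s}\sum_{t=1-d}^0\mathbb E|X_t|.$$

The process $TX$ also follows (3), with initial values $X_{2-d},\dots,X_1$ and an input of the same law. The same bound therefore applies to it, and the triangle inequality proves the first claim.

In the Gaussian case, assume unit variance. Now $X=X^\circ$, and the only non-zero initial value of $TX$ is $\epsilon_1$. The corresponding correction is $c=\epsilon_1c^0$, where $c^0$ is deterministic and $v=\|c^0\|_2^2\le16^d/r$.

On the finitely many coordinates involved, the modified input is centred Gaussian with covariance $\mathrm{Id}+c^0(c^0)^\top$. Its relative entropy with respect to white noise is $(v-\log(1+v))/2\le v^2/4$. Pinsker's inequality gives $\delta_s(X)\le v$. ∎

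*Proof of Theorem 4.* Part (i) follows from Lemma 3 and Theorem 3. The case $R<2d$ is absorbed into the constant.

For (ii), fix a threshold $a$ and let $\theta(x)=\min\{t\ge1:x_t>a\}$. Let $(\xi_t,\xi_t')$, $t\in\mathbb Z$, be i.i.d. standard bivariate normal with correlation $\rho$. Put

$$F(x)=\xi_{-\theta(x)},\qquad G(y)=\xi'_{-\theta(y)},$$

with value zero where $\theta=\infty$. If $n<\theta(x)<\infty$, then $x_t^F=\xi_{t-1-\theta(x)}$ for all $t\le n$, and likewise for $y$. For such paths and a random table, the first $n$ observations follow $W(\rho,\theta(y)-\theta(x))$.

Suppose that $\theta(X)$ lies with probability at least $\pi$ in an interval $Q$ of integers larger than $n$. Split $Q$ into $\lceil|Q|/(L+1)\rceil$ intervals of at most $L+1$ integers each. By the Cauchy–Schwarz inequality, $\theta(X)$ and $\theta(Y)$ fall into the same one with probability at least $\pi^2/\lceil|Q|/(L+1)\rceil$. Averaging over the table, we find a fixed table for which

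$$\mathbb E\,\psi_n(X^F,Y^G)\ge\frac{\pi^2}{2\lceil|Q|/(L+1)\rceil}.$$

For the random walks, take $a=2n$. By Kolmogorov's inequality, $\max_{t\le4n}|X_t-t|\le4\sqrt n$ with probability at least $3/4$. So we may take $\pi=3/4$ and $Q=\mathbb Z\cap[2n-4\sqrt n,\,2n+4\sqrt n+1]$.

For white noise, choose $a$ with $\mathbb P(X_1>a)=1/(n+1)$, and take $Q=\{n+1,\dots,2n\}$. Its probability is $z-z^2$, where $z=(1-1/(n+1))^n\in[1/e,1/2]$. So we may take $\pi=1/5$. ∎

### A.5 Proof of Theorem 5

(i) If $\tau$ is a clock, so is $x\mapsto\tau(x^F)$. This proves the first claim.

Every clock for $X$ is a clock for the joint process. Conversely, let $\tau$ be a clock for the joint process, and put $w^i(x)=\mathbb P(\tau(x,\eta)=i)$. Stationarity of $\eta$ gives $w^{i+1}(Tx)=w^i(x)$. The smallest maximiser of $i\mapsto w^i(x)$ is thus a clock, defined wherever some $w^i(x)$ is positive. This proves the second claim.

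(ii) For any clock $\tau$, consider the event $\{\tau=j+s\}$ under the laws of $T^sX$ and $T^{s+1}X$. This gives

$$|\mathbb P(\tau(X)=j)-\mathbb P(\tau(X)=j-1)|\le\delta_s(X).$$

If $\delta_s(X)\to0$, all integers have the same probability, which must be zero.

For an aperiodic Harris recurrent chain, Orey's theorem states that $d_{TV}(\lambda P^s,\lambda'P^s)\to0$ for any two initial laws (Meyn and Tweedie, 2009, Chapter 18). Take $\lambda'=\lambda P$.

(iii) The non-explosive case follows from Lemma 3 and (ii).

Now let $p(\zeta)=0$ with $|\zeta|<1$. Let $Z_t(x)$ be the result of filtering $x$ with the polynomial $p(z)/(1-z/\zeta)$, and put $W(x)=\lim_t\zeta^tZ_t(x)$ where the limit exists. Then $W(Tx)=W(x)/\zeta$. By (3),

$$W(X)=Z_0+\sum_{t\ge1}\zeta^t(\eta_t+\epsilon_t).$$

The series converges almost surely, since $K<\infty$. Its sum is almost surely non-zero, since $\epsilon_1$ has a density and is independent of the other terms. Hence $\lfloor\log|W|/\log(1/|\zeta|)\rfloor$ is a clock that is defined almost surely.

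(iv) Suppose first that (4) holds. Let $\gamma(x)$ be the smallest median of the weak limit of the empirical laws of $x_t-\beta t$, whenever this limit exists as a probability measure. By the ergodic theorem, $\gamma(X)$ is defined almost surely. Since $\gamma(Tx)=\gamma(x)+\beta$, the map $\lfloor\gamma/\beta\rfloor$ is a clock, and $\kappa(X)=1$.

Conversely, let $\tau$ be a clock with $\mathbb P(\tau(X)\ne\dagger)>0$. For a sequence of increments $\omega$ with partial sums $S_k(\omega)$, define

$$\Lambda_k(\omega)=\{z\in\mathbb R:\tau(z,z+S_1,z+S_2,\dots)=k\},\qquad k\in\mathbb Z.$$

These sets are disjoint, and

$$\Lambda_{k+1}(T\omega)=\Lambda_k(\omega)+\omega_1. \tag{8}$$

Let $\omega$ have the law of $(u_t)$, and write $|\cdot|$ for Lebesgue measure. By (8), the variables $|\Lambda_k|$ have a common law and are measurable with respect to the future tail. The absolute continuity assumption implies $\mathbb E|\Lambda_0|>0$.

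**Step 1: the level sets have finite measure.** Fix $\beta'>|\mathbb Eu_1|$ and $M>0$. Let $E_M$ be the event that $|S_k|\le M+\beta'k$ for all $k$, and put

$$a_M=\mathbb E\big[\mathbf 1_{E_M}\,|\Lambda_0\cap[-M,M]|\big].$$

By (8), $\Lambda_k(T^k\omega)=\Lambda_0(\omega)+S_k(\omega)$. Stationarity therefore gives

$$\mathbb E\,\big|\Lambda_k\cap[-2M-\beta'n,\,2M+\beta'n]\big|\ge a_M,\qquad1\le k\le n.$$

Summing over these disjoint sets yields $na_M\le4M+2\beta'n$, and so $a_M\le2\beta'$. By the ergodic theorem, $\mathbb P(E_M)\uparrow1$ as $M\to\infty$. We conclude that

$$0<\mathbb E|\Lambda_0|\le2|\mathbb Eu_1|.$$

In particular, there is no clock when $\mathbb Eu_1=0$.

**Step 2: their medians give the trend.** Suppose now that the future tail is trivial. Then all $|\Lambda_k|$ are almost surely equal to one constant in $(0,\infty)$. Let $\mu_k(\omega)$ be the smallest median of the uniform law on $\Lambda_k(\omega)$. By (8),

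$$\mu_{k+1}(T\omega)=\mu_k(\omega)+\omega_1.$$

Hence $\mu_1-\mu_0=(\mu_{k+1}-\mu_k)\circ T^k$ for all $k\ge0$. This difference is tail-measurable, so it equals a constant $\beta$. It follows that

$$\omega_1=\mu_1(T\omega)-\mu_0(\omega)=\beta+\mu_0(T\omega)-\mu_0(\omega).$$

Summation gives (4) with $\xi_t=\mu_0(T^{t-1}u)$. Finally, $\xi_t/t\to0$ in probability, so $\beta=\mathbb Eu_1$. This is non-zero by Step 1. ∎
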